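\documentclass[reqno]{amsart}
\usepackage{mathtools,enumitem,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Tc}{\mathcal{T}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\erfc}{\operatorname{erfc}}
\setlist[enumerate]{label={\upshape(\roman*)}}

\begin{document}

\title[The spacing law for Liesegang rings]
{The spacing law for Liesegang rings in the Keller--Rubinow model
with nuclei of positive size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Keller--Rubinow model for Liesegang rings on the
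half-line, both at finite reaction rate and in the fast reaction
limit, under the provision that a nucleus of precipitate has a
positive, arbitrarily small size. The model expresses Ostwald's
supersaturation theory, whose purpose is to explain why the positions
$x_n$ of the bands form a geometric progression.

We prove that it does so throughout the supercritical regime, and only
there. Infinitely many separate bands form, they obey the time law,
their mass grows in proportion to their position, and $x_{n+1}/x_n$
converges to a number $q>1$. The limit depends neither on the size of
the nuclei nor on the rate constants. It is the unique root of an
explicit equation for the probability that Brownian motion avoids a
geometric staircase. The proof rests on a rigidity theorem for the
classical idealization in which bands are perfect sinks: every
solution of this problem is exactly geometric.
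\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When one electrolyte diffuses into a gel containing another, the
insoluble product often settles in separate bands, known as Liesegang
rings. Suppose that the $n$th band appears at position $x_n$ and time
$t_n$. Experiments show that $x_n/\sqrt{t_n}$ tends to a constant (the
\emph{time law}), that $x_{n+1}/x_n$ tends to a constant larger than
one (the \emph{spacing law} of Jablczynski \cite{Jab}), and that the
width or mass of a band grows with $x_n$ (the \emph{width law}). The
spacing ratio decreases as the concentration of the invading
electrolyte is raised \cite{MP}. Accounts of these observations are
given in \cite{ADMRZ,Hen}.

The oldest explanation is Ostwald's cycle of supersaturation,
nucleation, and depletion. Keller and Rubinow \cite{KR} turned it into
a reaction-diffusion system for the scheme $A+B\to C\to D$. We write
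$u$ for the concentration of $C$, normalize its diffusivity to one,
and take the system in the form
\begin{subequations}\label{e.KR}
\begin{gather}
 a_t=\nu_a\,a_{xx}-k\,ab\,,\qquad b_t=\nu_b\,b_{xx}-k\,ab\,,
 \label{e.ab}\\
 u_t=u_{xx}+k\,ab-P\,,\qquad d_t=P
\end{gather}
for $x>0$, with $\nu_a>0$, $\nu_b\ge0$, and
\begin{gather}
 a=a_0\,,\quad \nu_b\,b_x=u_x=0\quad\text{at } x=0\,,\\
 b=b_0\,,\quad a=u=d=0\quad\text{at } t=0\,.
\end{gather}
\end{subequations}
Here $a_0,b_0>0$. The precipitation rate is
\begin{equation}\label{e.P}
 P=\lambda\,p\,(u-u_\bot)_+\,,
\end{equation}
where $u_\bot\ge0$ is the saturation concentration and $p$ is a relay
which switches from $0$ to $1$, once and for all, when $u$ reaches the
supersaturation threshold $u^*>u_\bot$. In the fast reaction limit,
which we denote by $k=\infty$, the term $k\,ab$ is replaced by a point
source on a front $x=\alpha\sqrt t$.

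If every point $x$ carries its own relay, the model does not appear to
do what it was designed for. Hilhorst \emph{et al.}\ \cite{HHMO}
constructed weak solutions for $k=\infty$ and $u_\bot=0$ and gave
conditions for the existence of bands. Duley \emph{et al.}\
\cite{DFMO1,DFMO2} found that the secondary bands in simulations are
one grid cell wide and concluded that the model needs regularization.
Darbenas and Oliver \cite{DO} proved that the bands of a simplified
model break down within a bounded interval. Darbenas, van der Hout,
and Oliver \cite{DHO} gave numerical evidence, and a conditional
proof, that the concentration approaches a stationary profile in
similarity variables. Such a profile leaves no room for a geometric
sequence of bands.

In this paper, we show that the empirical laws are recovered as soon
as a nucleus cannot be arbitrarily small. The simplest way to impose
this is to fix $\delta>0$ and to assign one relay to each cell
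$I_j=[j\delta,(j+1)\delta]$, so that
\begin{equation}\label{e.cell}
 p(x,t)=\begin{cases}1&\text{if } x\in I_j \text{ and } t>T_j
 \text{ for some } j\,,\\ 0&\text{otherwise}\,,\end{cases}
\end{equation}
where $T_j=\inf\{t>0\colon \max_{I_j}u(\,\cdot\,,t)\ge u^*\}$. One
may think of $\delta$ as the size of a critical nucleus or of a pore
of the gel. We call \eqref{e.KR}--\eqref{e.cell} the \emph{cell
model}. Our proofs use only two of its qualitative features, stated as
conditions (N) and (D) in Section~\ref{s.solutions}.

The mechanism is the following. On the diffusive scale $\sqrt t$, a
sink of any fixed strength becomes perfectly absorbing. Each
nucleation therefore resets the concentration at the front to
$u_\bot$, and the front must travel a distance comparable to its
position before the threshold is reached again. However, this distance
depends on the concentration ahead of the front, which remembers all
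earlier bands. Scaling alone does not prevent the ratios
$x_{n+1}/x_n$ from oscillating, or from having a limit which depends
on the initial transient. The main task is to show that the memory
fades, for all values of the parameters.

Without precipitation, the concentration at the front tends to a
constant $\Psi(\alpha)$. We assume throughout that
$0\le u_\bot<u^*<\Psi(\alpha)$ and set
\begin{equation}\label{e.m}
 \Delta=\Psi(\alpha)-u_\bot\,,\qquad m=\frac{u^*-u_\bot}{\Delta}\,,
 \qquad m_*=\erf(\alpha/2)\,.
\end{equation}
We call the regime $m<m_*$ \emph{supercritical} and the regime $m>m_*$
\emph{transitional}. For $u_\bot=0$, these are the regimes of
\cite{DHO}.

We obtain three results. First, we solve the idealized problem in
which bands are perfect point sinks: in the supercritical regime, its
solution is unique up to parabolic scaling and its bands are exactly
geometric (Theorems~\ref{t.rigid} and~\ref{t.q}). The ratio
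$q=q(\alpha,m)>1$ is the unique root of
\begin{equation}\label{e.q}
 \Prob\Bigl(\max_{0\le r\le1-q^{-2n}}W_r<\alpha\,(1-q^{-n})
 \text{ for all } n\ge1\Bigr)=m\,,
\end{equation}
where $W$ is Brownian motion with $W_0=0$ and $\Ex W_r^2=2r$. Second,
for every $k\in(0,\infty]$, $\lambda>0$, and $\delta>0$, the
supercritical cell model forms infinitely many separate bands with
\begin{equation}\label{e.laws}
 \lim_{n\to\infty}\frac{x_n}{\sqrt{t_n}}=\alpha
 \qquad\text{and}\qquad
 \lim_{n\to\infty}\frac{x_{n+1}}{x_n}=q(\alpha,m)\,,
\end{equation}
and the mass of a band at any fixed multiple $\theta t_n>t_n$ of its
time of birth is asymptotically proportional to $x_n$
(Theorem~\ref{t.main}). In particular, the spacing ratio is
independent of $k$, $\lambda$, and $\delta$. Third, the condition
$m<m_*$ is necessary for the spacing law
(Theorem~\ref{t.transitional}).

Two questions are left open. We obtain no rate of convergence in
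\eqref{e.laws}. We also do not treat precipitation rates which are
Lipschitz functions of $u$ and $d$. There, a grazing contact with the
threshold can leave a seed so small that it stays dormant for a time
comparable to $t$, and condition (D) may fail.

Let us place these results in the literature. Formal derivations of
the spacing law from supersaturation have a long history
\cite{Wag,Pra,KR}, and the replacement of bands by perfect sinks goes
back at least to Prager \cite{Pra}. Our idealized problem is the
nucleation-and-growth theory as formulated by Antal \emph{et al.}\
\cite[Section~III]{ADMRZ}, who estimate $q$ by taking the
concentration to be piecewise linear. We confirm their formula to
leading order for small thresholds. The time and spacing laws for the
reduced Keller--Rubinow model are also discussed by Ohnishi and Mimura
\cite{OM}. We know of no earlier proof of the spacing law in a
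supersaturation model that does not rest on approximations or on
\emph{a priori} assumptions about the bands. That discreteness can
select a pattern in systems of relays is known from the work of
Gurevich and Tikhomirov \cite{GT}. The representation of caloric
functions by Brownian motion and the relaxed limits of Barles and
Perthame \cite{BP}, both used below, are standard tools.

The remaining sections are arranged as follows.
Section~\ref{s.without} describes the solution without precipitation
and Section~\ref{s.solutions} the class of solutions with
precipitation. Section~\ref{s.sinks} introduces the idealized problem.
In Section~\ref{s.aux}, we analyze the linear problem for a single
band, and in Section~\ref{s.rigid} we deduce the rigidity theorem.
Section~\ref{s.long} returns to the full model and ends with the main
theorem. The appendix treats the first-stage reaction.

\section{The solution without precipitation}
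\label{s.without}

We write $\eta=x/\sqrt t$ and
\[
 Q(\xi)=\sqrt\pi\,\xi\,\e^{\xi^2}\erfc\xi
 =\int_0^\infty \e^{-v-v^2/(4\xi^2)}\,\d v\,,
\]
which increases to $Q(\infty)=1$. The position $\alpha>0$ and strength
$\beta>0$ of the front are determined by the balance of fluxes
\begin{equation}\label{e.alpha}
 \frac{a_0\sqrt{\nu_a}\,\e^{-\alpha^2/(4\nu_a)}}
      {\sqrt\pi\,\erf(\alpha/(2\sqrt{\nu_a}))}=\frac{\alpha\beta}2\,,
 \qquad
 \beta=\frac{b_0}{Q(\alpha/(2\sqrt{\nu_b}))}\,,
\end{equation}
where $\beta=b_0$ if $\nu_b=0$. As a function of $\alpha$, the left
side of the first equation decreases from $\infty$ to $0$ and the right
side increases. Hence $\alpha$ is unique and increases with $a_0$. For
$x\ge0$, the source is
\[
 S=k\,ab\quad\text{if } k<\infty\,,\qquad
 S=S_\infty=\frac{\alpha\beta}{2\sqrt t}\,\delta_{\alpha\sqrt t}
 \quad\text{if } k=\infty\,,
\]
where $\delta_{\alpha\sqrt t}$ is the Dirac mass in $x$. From now on,
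all fields are extended evenly to $x\in\R$.

Let $K(x,t)=(4\pi t)^{-1/2}\e^{-x^2/(4t)}$, let $K*$ denote
convolution in space and time, and set $\psi_S=K*S$. For $k=\infty$,
this is the self-similar solution \cite{HHMO,DHO}
\[
 \psi(x,t)=\Psi(|\eta|)\,,\qquad
 \Psi(\eta)=\beta\,Q(\alpha/2)\,
 \min\Bigl\{1,\frac{\erfc(\eta/2)}{\erfc(\alpha/2)}\Bigr\}\,.
\]
It is important that $\psi$ takes the constant value $\Psi(\alpha)$
everywhere behind the front. The following lemma is evident for
$k=\infty$ and is proved for $k<\infty$ in Appendix~\ref{a.source}.

\begin{lemma}\label{l.source}
The function $\psi_S$ is bounded and continuous on
$\R\times(0,\infty)$, and
\[
 \int_\R\psi_S\,\d x\le C\sqrt t\,,\qquad
 \psi_S\le\frac{C\sqrt t}{|x|}\,,\qquad
 \lim_{t\to\infty}\sup_x|\psi_S-\psi|=0\,.
\]
\end{lemma}

\section{Solutions with precipitation}
\label{s.solutions}

We call solutions of the heat equation \emph{caloric}, and use the
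terms subcaloric and supercaloric in the usual sense for
semicontinuous functions \cite{Wat}.

\begin{definition}\label{d.solution}
An \emph{admissible solution} is a pair $(u,P)$, even in $x$, where
$P\ge0$ is measurable and bounded on bounded time intervals,
\[
 u=\psi_S-w\quad\text{with}\quad w=K*P\,,
\]
and $P=0$ wherever $u\le u_\bot$. Moreover, there are $\delta\ge0$ and
an even set $N\subset\R\times(0,\infty)$ of \emph{nucleation points},
with $\{u>u^*\}\subset N\subset\{u\ge u^*\}$, such that the following
hold.
\begin{itemize}
\item[\upshape(N)] $P(x,t)=0$ unless there is $(y,\tau)\in N$ with
$|x-y|\le\delta$ and $\tau\le t$.
\item[\upshape(D)] As $t\to\infty$,
\[
 \sup_{(y,\tau)\in N,\ \tau<t}\ \int_\tau^t
 \min_{|x-y|\le\delta}(u(x,t')-u_\bot)_+\,\d t'=o(t)\,.
\]
\end{itemize}
\end{definition}

Condition (N) says that precipitation requires nucleation, and (D)
that nucleation is followed by depletion. As $P=0$ where $u<0$, the
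minimum principle gives $0\le u\le\psi_S$, hence $0\le w\le\psi_S$. By
Lemma~\ref{l.source},
\begin{equation}\label{e.N}
 \emptyset\ne N\subset\{|x|\le C\sqrt t\}\,.
\end{equation}
Indeed, if $N$ were empty, then $u=\psi_S$, which eventually exceeds
$u^*$ at $x=0$.

\begin{lemma}\label{l.cell}
For all $k\in(0,\infty]$, $\lambda>0$, and $\delta>0$, the cell model
has a unique bounded mild solution. It is global and admissible.
\end{lemma}

\begin{proof}
Every solution satisfies $0\le\psi_S-u\le Ct$. Thus no cell has
$T_j=0$ if $k<\infty$, and only $I_0$ does if $k=\infty$. As long as
no further cell switches, the equation for $u$ has a Lipschitz
nonlinearity and a unique solution. The next switching occurs when
this continuous function first reaches $u^*$ on an inactive cell.
Since $u\le C\sqrt t/|x|$, only finitely many cells can switch in
bounded time, so that existence and uniqueness follow by induction.

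Take $N=\{u\ge u^*\}$. Then (N) is clear. If $(y,\tau)\in N$, a cell
containing $y$ is active after time $\tau$, so that
\[
 \lambda\delta\int_\tau^t\min_{|x-y|\le\delta}(u-u_\bot)_+\,\d t'
 \le\int_0^t\!\!\int_\R P\,\d x\,\d t'=\int_\R w(x,t)\,\d x
 \le C\sqrt t\,.\qedhere
\]
\end{proof}

\begin{remark}
The same verification of (D) applies when $\lambda$ grows with the
amount of precipitate. The definition also allows for purely local
kinetics $P=J(u)+\lambda(d)\,(u-u_\bot)_+$, where $J$ and $\lambda$
are continuous and non-negative, $J(u)>0$ exactly for $u>u^*$,
$\lambda(0)=0$, and $1/\lambda$ is integrable on $(0,\infty)$. Any
global solution, with $P$ bounded on bounded time intervals, in which
$d(x,\cdot)$ stays zero until $u(x,\cdot)$ exceeds $u^*$ is admissible
with $\delta=0$ and $N=\{u>u^*\}$. Indeed, the integral in (D) is at
most $\int_0^\infty\d v/\lambda(v)$. We do not address existence for
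such kinetics.
\end{remark}

\section{Perfectly absorbing bands}
\label{s.sinks}

Given a closed set $X\subset[0,\infty)$ with $0\in X$, we define
\begin{gather*}
 A_X=\{(x,t)\colon |x|\in X,\ t\ge x^2/\alpha^2\}\,,\\
 z_X(x,t)=\Prob\bigl((x+W_r,t-r)\notin A_X\text{ for all }
 r\in(0,t)\bigr)\,.
\end{gather*}
The set $A_X$ consists of vertical half-lines whose \emph{tips} lie on
the front. We refer to $(x+W_r,t-r)$ as the \emph{backward path} from
$(x,t)$. The function $z_X$ is caloric off $A_X$ and vanishes on $A_X$
except at the tips. Therefore,
\begin{equation}\label{e.U}
 U_X=\psi-\Delta\,(1-z_X)
\end{equation}
is the concentration produced by the point source when the value
$u_\bot$ is imposed at each point of $X$ from the moment the front has
passed. On the front, $U_X=u_\bot+\Delta\,z_X$, so the threshold $u^*$
corresponds to $z_X=m$.

\begin{definition}
A \emph{band sequence} is a strictly increasing sequence
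$(x_n)_{n\in\Z}$ with $x_n\to0$ as $n\to-\infty$ and $x_n\to\infty$ as
$n\to\infty$. We write $X=\{0\}\cup\{x_n\}$, $t_n=x_n^2/\alpha^2$, and
$\ell_n=\log(t_{n+1}/t_n)$. It is an \emph{Ostwald sequence} at level
$m$ if $z_X(x_n,t_n)=m$ for all $n$.
\end{definition}

We need two descriptions of $z=z_X$. The first looks back to the birth
of the most recent band. For $\sigma>0$, we always write
$s=\e^{\sigma/2}$, and set
\[
 G_\sigma(y)=K(\alpha(s-1)-y,s^2-1)-K(\alpha(s-1)+y,s^2-1)
\]
for $y\ge0$. This is the Dirichlet heat kernel for a band born at
$(\alpha,1)$, evaluated on the front at time $\e^\sigma$. For a band
sequence, let
\[
 f_n(y)=z\bigl((\alpha+y)\sqrt{t_n},t_n\bigr)\,,\qquad
 g_n(\sigma)=\int_0^\infty G_\sigma\,f_n\,\d y\,.
\]
By the Markov property at time $t_n$,
\begin{equation}\label{e.tooth}
 z(\alpha\sqrt t,t)=g_n(\sigma)\qquad\text{for } t=\e^\sigma t_n\,,
 \quad 0<\sigma\le\ell_n\,.
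\end{equation}
We shall use $g_n(\sigma)$ for $\sigma>\ell_n$ as well.

The second description looks back to the front. Along a backward path,
$y=\eta-\alpha$ is a diffusion in backward logarithmic time with
generator
\[
 L=\partial_y^2+\tfrac12(\alpha+y)\,\partial_y\,.
\]
Let $\varrho$ be its first hitting time of zero, which has a density.
Then $\Prob_y(\varrho=\infty)$ is the solution of $LH=0$ with $H(0)=0$
and $H(\infty)=1$, namely
\[
 H(y)=1-\frac{\erfc((\alpha+y)/2)}{\erfc(\alpha/2)}\,.
\]
As $\e^{\xi^2}\erfc\xi$ is decreasing,
\begin{equation}\label{e.H}
 1-H(y)\le\e^{-\alpha y/2-y^2/4}\,.
\end{equation}
The path cannot meet $A_X$ before it meets the front. Thus, by the
strong Markov property,
\begin{equation}\label{e.history}
 f_n(y)=H(y)+\Ex_y\bigl[\Gamma_n(\varrho);\ \varrho<\infty\bigr]\,,
\end{equation}
where $\Gamma_n(r)$ is the value of $z$ on the front at time
$\e^{-r}t_n$.

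\begin{lemma}\label{l.F}
For every band sequence, $f_n$ belongs to the class $\Fc$ of
continuous, concave, non-decreasing functions on $[0,\infty)$ with
$H\le f\le1$.
\end{lemma}

\begin{proof}
The bounds follow from \eqref{e.history}, and continuity from the
representation of $z$ by the Dirichlet kernel on $x>x_{n-1}$,
$t_{n-1}<t\le t_n$. Forward shifts in time map $A_X$ into itself, so
$z$ is non-increasing in $t$. Hence $z_{xx}=z_t\le0$ ahead of the
front. A non-negative concave function on a half-line is
non-decreasing.
\end{proof}

\section{A linear auxiliary problem}
\label{s.aux}

In this section, we study the recovery of the concentration at the
front after the birth of a single band. We abbreviate
\[
 \zeta=\frac\alpha2\sqrt{\frac{s-1}{s+1}}
 =\frac\alpha2\sqrt{\tanh\frac\sigma4}\,,\qquad
 \kappa=\frac{\alpha}{2(s+1)}=\frac{\zeta}{\sqrt{s^2-1}}\le\frac\alpha4\,,
\]
so that
\begin{equation}\label{e.G}
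 G_\sigma(y)=\frac{\e^{-\zeta^2}}{\sqrt{\pi(s^2-1)}}\,
 \exp\Bigl(-\frac{y^2}{4(s^2-1)}\Bigr)\sinh(\kappa y)\,.
\end{equation}
Further, we set
\[
 \Pi(\sigma)=\int_0^\infty G_\sigma\,\d y=\erf\zeta\,,\qquad
 \mu(\sigma)=\int_0^\infty G_\sigma\,(1-H)\,\d y\,,\qquad
 E(\sigma)=\frac{\sigma\,\Pi'(\sigma)}{\Pi(\sigma)}\,.
\]
The function $\Pi$ increases from $0$ to $m_*$. By \eqref{e.history},
$\mu$ is the total weight with which the past enters $g_n$, whereas
$E$ will bound the speed of recovery from below. The next lemma
compares the two, uniformly in all parameters.

\begin{lemma}\label{l.mu}
The function $E$ is decreasing, and $\mu\le E/3\le1/6$.
\end{lemma}

\begin{proof}
Since $\zeta'/\zeta=1/(4\sinh(\sigma/2))$, we have
\[
 E=\Bigl(\int_0^1\e^{\zeta^2(1-\theta^2)}\,\d\theta\Bigr)^{-1}
 \frac{\sigma}{4\sinh(\sigma/2)}\,.
\]
Both factors decrease with $\sigma$, and
$\e^{-\zeta^2}/(2s)\le E\le1/2$. Next, we use \eqref{e.H} and
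\eqref{e.G} and substitute $y=2v\sqrt{s^2-1}/s$ to obtain
\[
 \mu\le\frac{\e^{-\zeta^2}}{\sqrt\pi\,s}\int_0^\infty
 (1-\e^{-4\zeta v/s})\,\e^{-2\zeta v-v^2}\,\d v
 \le\frac{\e^{-\zeta^2}}{\sqrt\pi\,s}\int_0^\infty
 (\e^{-2\zeta v}-\e^{-6\zeta v})\,\e^{-v^2}\,\d v\,.
\]
By the Cauchy--Schwarz inequality and Frullani's formula, the square
of the last integral is at most
\[
 \int_0^\infty(\e^{-2\zeta v}-\e^{-6\zeta v})^2\,\frac{\d v}v
 \int_0^\infty v\,\e^{-2v^2}\,\d v=\frac14\log\frac43\,.
\]
Hence $(\mu/E)^2\le\pi^{-1}\log\frac43<\frac19$.
\end{proof}

\begin{lemma}\label{l.g}
Let $f\in\Fc$ and $g(\sigma)=\int_0^\infty G_\sigma f\,\d y$. Then
\begin{enumerate}
\item $(1-s^{-2})\,\Pi\le g\le\Pi$,
\item $g/\Pi$ is non-decreasing, so that $g$ is strictly increasing,
\item $\sigma g'\le\frac43\,g$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\sinh(\kappa y)\le\kappa y\cosh(\kappa y)\le\kappa y\,
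\e^{\alpha y/2}$, and
\begin{equation}\label{e.B}
 \frac{\e^{-\zeta^2}}{\sqrt{\pi(s^2-1)}}\int_0^\infty\kappa y\,
 \exp\Bigl(-\frac{s^2y^2}{4(s^2-1)}\Bigr)\d y
 =\frac{2\zeta\,\e^{-\zeta^2}}{\sqrt\pi\,s^2}\le\frac{\Pi}{s^2}\,.
\end{equation}
With \eqref{e.H}, this gives $\mu\le\Pi/s^2$. As $\Pi-\mu\le g\le\Pi$,
(i) follows.

For (ii), substitute $y=2v\sqrt{s^2-1}$. Then $g/\Pi$ is the mean of
$f(2v\sqrt{s^2-1})$ with respect to the probability density
proportional to $\e^{-v^2}\sinh(2\zeta v)$. For $\zeta_2>\zeta_1$, the
ratio $\sinh(2\zeta_2v)/\sinh(2\zeta_1v)$ increases with $v$, so these
distributions are stochastically increasing in $\zeta$. Since $f$ is
non-decreasing and both $\zeta$ and $s$ increase with $\sigma$, we
obtain (ii).

For (iii), let $Z(\xi,T)$ solve the heat equation on $\xi>0$ with
$Z(0,T)=0$ and $Z(\cdot,0)=f$. Then $g=Z(\xi,T)$ at $\xi=\alpha(s-1)$
and $T=s^2-1$. As $f$ is a stationary supersolution,
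$Z_{\xi\xi}=Z_T\le0$, so that $Z_\xi\le Z/\xi$. By scaling,
$\xi Z_\xi+2TZ_T$ is the solution with initial value $yf'(y)$.
Therefore,
\begin{equation}\label{e.gprime}
 g'=\frac\alpha2Z_\xi+Z_T+\frac12(\xi Z_\xi+2TZ_T)
 \le\frac{g}{2(s-1)}+\frac12\int_0^\infty G_\sigma\,yf'\,\d y\,.
\end{equation}
By concavity, $yf'\le f$, so the last integral is at most $g$.
Alternatively, we integrate by parts, discard the derivative of the
Gaussian in \eqref{e.G}, and use \eqref{e.H}, \eqref{e.B}, and (i) to
find
\begin{align*}
 \int_0^\infty G_\sigma\,yf'\,\d y
 &=\int_0^\infty(yG_\sigma)'\,(1-f)\,\d y\\
 &\le\int_0^\infty G_\sigma\,\bigl(1+\kappa y\coth(\kappa y)\bigr)
 (1-H)\,\d y\le\frac{2\Pi}{s^2}\le\frac{2g}{s^2-1}\,.
\end{align*}
Since $\sigma=2\log s$, \eqref{e.gprime} becomes
\[
 \frac{\sigma g'}g\le\min\Bigl\{\frac{s\log s}{s-1},\
 \frac{\log s}{s-1}+\frac{\log s^2}{s^2-1}\Bigr\}\,.
\]
The first entry increases with $s$ and the second decreases. They
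agree at $s=\sqrt3$, where their value is $1.299\ldots<4/3$.
\end{proof}

Finally, we determine how the weight $\mu$ is distributed over the
past. Define $M_\sigma\ge0$ by
\[
 M_\sigma(r)\,\d r=\int_0^\infty G_\sigma(y)\,
 \Prob_y(\varrho\in\d r)\,\d y\,,\qquad\text{so that}\qquad
 \int_0^\infty M_\sigma\,\d r=\mu(\sigma)\,.
\]

\begin{lemma}\label{l.M}
The function $M=M_\sigma$ is smooth and non-increasing on
$(0,\infty)$. If $\varphi$ is Lipschitz on $[0,\infty)$ with
$\varphi(0)=0$ and $\e^{-\eps}\le\varphi'\le\e^{\eps}$, then
\begin{equation}\label{e.reparam}
 \int_0^\infty\bigl|M(r)-M(\varphi(r))\,\varphi'(r)\bigr|\,\d r
 \le2\eps\,\mu(\sigma)\,.
\end{equation}
\end{lemma}

\begin{proof}
Start the diffusion with density $G_\sigma$ and kill it at $y=0$.
Since $L=H'\,\partial_y\,(H')^{-1}\partial_y$, its density at time $r$
has the form $h(y,r)/H'(y)$, where
\[
 h_r=Lh\,,\qquad h(0,r)=0\,,\qquad h(\cdot,0)=H'G_\sigma\,.
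\]
The function $M$ is the flux through the boundary. It is smooth for
$r>0$ and equals
\begin{equation}\label{e.flux}
 M(r)=\frac{h_y(0,r)}{H'(0)}=\lim_{y\searrow0}\frac{h(y,r)}{H(y)}\,.
\end{equation}

We claim that $h/H$ is non-increasing in $y$. As $H'$ is a multiple of
$\e^{-\alpha y/2-y^2/4}$, the initial value of $H/h$ is a multiple of
\[
 \exp\Bigl(\frac{y^2}{4(s^2-1)}\Bigr)\cdot\frac{y}{\sinh(\kappa y)}
 \cdot\int_0^1\exp\Bigl(\frac{\alpha y(1-\theta)}2
 +\frac{y^2(1-\theta^2)}4\Bigr)\d\theta\,.
\]
The integrand decreases in $\theta$, so the mean of $1-\theta$ with
this weight is at least $1/2$. The logarithmic derivatives of the
three factors are thus bounded below by $0$, $-\kappa$, and
$\alpha/4$. As $\kappa\le\alpha/4$, the claim holds at $r=0$. To
propagate it, set
\[
 V=\frac{h_yH-hH'}{H'}=\frac{H^2}{H'}\Bigl(\frac hH\Bigr)_y\,.
\]
Then $V_y=Hh_r/H'$, and hence
\[
 V_r=\frac{H^2}{H'}\Bigl(\frac{H'}{H^2}\,V_y\Bigr)_y\,.
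\]
The function $V$ is continuous up to the boundary and vanishes at
$y=0$. It tends to zero as $y\to\infty$, locally uniformly in $r\ge0$,
because the density $h/H'$ and its derivative have Gaussian decay. The
equation has no term of order zero, so $V-cr$ cannot have a positive
maximum on $[0,\infty)\times[0,r_0]$ for any $c,r_0>0$. Hence $V\le0$,
as claimed.

By \eqref{e.flux}, $h(\cdot,r)\le M(r)\,H$. Since $H$ is stationary,
$h(\cdot,r')\le M(r)\,H$ for all $r'>r$, and therefore $M(r')\le M(r)$.

To prove \eqref{e.reparam}, let
$\varphi_\theta(r)=\int_0^r(\varphi')^\theta$ for $0\le\theta\le1$.
Then $|\partial_\theta\varphi_\theta'|\le\eps\varphi_\theta'$ and
$|\partial_\theta\varphi_\theta|\le\eps\varphi_\theta$, so that
\[
 \int_0^\infty\bigl|\partial_\theta
 \bigl(M(\varphi_\theta)\,\varphi_\theta'\bigr)\bigr|\,\d r
 \le\eps\int_0^\infty\bigl(r\,|M'|+M\bigr)\,\d r=2\eps\mu\,.
\]
The last step uses the monotonicity of $M$. Integration over $\theta$
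gives \eqref{e.reparam}.
\end{proof}

\section{Self-similarity of Ostwald sequences}
\label{s.rigid}

Along the front, the function $z$ of an Ostwald sequence is a sawtooth
in logarithmic time. By \eqref{e.tooth} and Lemma~\ref{l.g}, its $n$th
tooth has length $\ell_n$ and rises from $0$ to $m$. We compare two
such functions by the lengths and the shapes of their teeth.

\begin{theorem}[Rigidity]\label{t.rigid}
Let $\alpha>0$ and $0<m<m_*$. Any two Ostwald sequences $(x_n)$ and
$(\tilde x_n)$ at level $m$ satisfy $\ell_n=\tilde\ell_n$ for all $n$.
In particular, all Ostwald sequences at level $m$ are geometric, with
the same ratio.
\end{theorem}

\begin{proof}
As $g_n(\ell_n)=m$, Lemma~\ref{l.g}(i) gives
$(1-\e^{-\ell_n})\,\Pi(\ell_n)\le m\le\Pi(\ell_n)$. Since $0<m<m_*$,
all $\ell_n$ and $\tilde\ell_n$ lie in a compact subset of
$(0,\infty)$. Thus,
\[
 \eps=\sup_{n}\Bigl|\log\frac{\tilde\ell_n}{\ell_n}\Bigr|
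 \qquad\text{and}\qquad
 \omega=\frac1m\sup_n\sup_{0<\theta\le1}
 \bigl|g_n(\theta\ell_n)-\tilde g_n(\theta\tilde\ell_n)\bigr|
\]
are finite. Set $D=\eps+\omega$ and fix $n$.

Let $\varphi$ be the piecewise linear function which maps $0$ to $0$
and $\ell_{n-1}+\dots+\ell_{n-j}$ to
$\tilde\ell_{n-1}+\dots+\tilde\ell_{n-j}$ for every $j\ge1$. Then
$\e^{-\eps}\le\varphi'\le\e^\eps$ and
$|\Gamma_n-\tilde\Gamma_n\circ\varphi|\le m\omega$. For any
$\sigma>0$, \eqref{e.history} yields
\begin{align*}
 g_n(\sigma)-\tilde g_n(\sigma)
 &=\int_0^\infty M_\sigma\,(\Gamma_n-\tilde\Gamma_n)\,\d r\\
 &=\int_0^\infty M_\sigma\,(\Gamma_n-\tilde\Gamma_n\circ\varphi)\,\d r
 +\int_0^\infty\bigl(M_\sigma-(M_\sigma\circ\varphi)\,\varphi'\bigr)
 \Bigl(\tilde\Gamma_n\circ\varphi-\frac m2\Bigr)\d r\,.
\end{align*}
The constant $m/2$ may be inserted because $M_\sigma$ and
$(M_\sigma\circ\varphi)\,\varphi'$ have the same integral. As
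$0\le\tilde\Gamma_n\le m$, Lemma~\ref{l.M} implies
\begin{equation}\label{e.diff}
 |g_n(\sigma)-\tilde g_n(\sigma)|\le m\,\mu(\sigma)\,D
 \qquad\text{for all }\sigma>0\,.
\end{equation}

Write $\ell=\ell_n$ and $\tilde\ell=\tilde\ell_n$. By symmetry, we may
assume $\ell\le\tilde\ell$. Using, in this order, the monotonicity of
$E$, Lemma~\ref{l.g}(ii), and \eqref{e.diff} with
$\tilde g_n(\tilde\ell)=g_n(\ell)=m$, we obtain
\[
 E(\tilde\ell)\log\frac{\tilde\ell}\ell
 \le\log\frac{\Pi(\tilde\ell)}{\Pi(\ell)}
 \le\log\frac{g_n(\tilde\ell)}m\le\mu(\tilde\ell)\,D\,.
\]
By Lemma~\ref{l.mu}, $\log(\tilde\ell/\ell)\le D/3$. Next,
Lemma~\ref{l.g} gives $0\le\sigma\tilde g_n'\le\frac43m$ on
$(0,\tilde\ell]$, so that
\[
 |g_n(\theta\ell)-\tilde g_n(\theta\tilde\ell)|
 \le m\,\mu(\theta\ell)\,D+\frac43\,m\log\frac{\tilde\ell}\ell
 \le m\Bigl(\frac16+\frac49\Bigr)D\,.
\]
Taking suprema over $n$ and $\theta$, we conclude that
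\[
 D\le\Bigl(\frac13+\frac16+\frac49\Bigr)D=\frac{17}{18}\,D\,.
\]
Hence $D=0$. The choice $\tilde x_n=x_{n+1}$ shows that $\ell_n$ is
independent of $n$.
\end{proof}

We now identify the ratio. For $q>1$, let
$X_q=\{0\}\cup\{\alpha q^n\colon n\in\Z\}$ and
$\Theta(\alpha,q)=z_{X_q}(\alpha,1)$. By the definition of $z$ and the
symmetry of $W$, this is the probability on the left of \eqref{e.q}.

\begin{theorem}[The spacing ratio]\label{t.q}
For $0<m<m_*$, the equation $\Theta(\alpha,q)=m$ has a unique root
$q=q(\alpha,m)>1$. The Ostwald sequences at level $m$ are precisely
the sequences $x_n=x_0\,q^n$ with $x_0>0$. The ratio $q$ is strictly
increasing in $m$, strictly decreasing in $\alpha$, and satisfies
\begin{equation}\label{e.qbounds}
 m\le\erf\Bigl(\frac\alpha2\sqrt{\frac{q-1}{q+1}}\Bigr)
 \le\frac m{1-q^{-2}}\,.
\end{equation}
For fixed $\alpha$,
\begin{equation}\label{e.qasym}
 q-1\sim\frac{2\,Q(\alpha/2)}{\alpha^2}\,m\quad\text{as } m\searrow0\,,
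 \qquad
 q\sim\frac{\alpha\,\e^{-\alpha^2/4}}{\sqrt\pi\,(m_*-m)}
 \quad\text{as } m\nearrow m_*\,.
\end{equation}
\end{theorem}

\begin{proof}
By scale invariance, every geometric sequence with ratio $q$ is an
Ostwald sequence at level $m=\Theta(\alpha,q)$. Lemma~\ref{l.g}(i)
with $s=q$ gives \eqref{e.qbounds} for this level. So
$\Theta(\alpha,\cdot)$ takes values in $(0,m_*)$ and tends to $0$ and
$m_*$ as $q\to1$ and $q\to\infty$, respectively. It is injective by
Theorem~\ref{t.rigid}. Consider
\[
 Y_q=\max_{1\le n\le\infty}\ \frac1{1-q^{-n}}\,
 \max_{0\le r\le1-q^{-2n}}W_r\,.
\]
The terms converge as $n\to\infty$, locally uniformly in $q$. Thus the
outer maximum is attained and is continuous in $q$. Each term has a
continuous distribution, so $Y_q$ has no atoms, and
$\Theta(\alpha,q)=\Prob(Y_q<\alpha)$ is continuous in $q$. Therefore
$\Theta(\alpha,\cdot)$ is an increasing bijection onto $(0,m_*)$.
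Further, $Y_q$ is a continuous functional of the path which takes
every positive value, and Wiener measure has full support. So $\Theta$
is strictly increasing in $\alpha$. With Theorem~\ref{t.rigid}, this
proves all claims except \eqref{e.qasym}.

The second relation in \eqref{e.qasym} follows by expanding
\eqref{e.qbounds} in powers of $1/q$. For the first, let
$\ell=2\log q$. By \eqref{e.history}, $H\le f_n\le H+m(1-H)$, so that
\[
 (1-\mu(\ell))\,m\le\int_0^\infty G_\ell\,H\,\d y\le m\,.
\]
As $m\to0$, we have $q\to1$ and $\mu(\ell)\le\Pi(\ell)\to0$. Moreover,
$|H(y)-H'(0)\,y|\le Cy^2$, $\int G_\ell\,y\,\d y=\alpha(q-1)$, and
$\int G_\ell\,y^2\,\d y=O((q-1)^{3/2})$. Hence
$m\sim\alpha H'(0)(q-1)$, where $H'(0)=\alpha/(2Q(\alpha/2))$.
\end{proof}

\begin{remark}
For $u_\bot=0$, the first relation in \eqref{e.qasym} reads
$q-1\sim2u^*/(\alpha^2\beta)$. This is the leading order of
\cite[Equation~25]{ADMRZ}, on which the derivation of the
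Matalon--Packter law in that paper is based. If $\nu_b=0$ or
$\nu_b=1$, then $\Psi(\alpha)$ equals $b_0\,Q(\alpha/2)$ or $b_0$,
respectively. Raising $a_0$ then increases $\alpha$ and does not
increase $m$, so that $q$ strictly decreases, as observed in
experiments.
\end{remark}

\section{Long-time behavior of the Keller--Rubinow model}
\label{s.long}

Let $(u,P)$ be an admissible solution. We show that all its scaling
limits have the form \eqref{e.U}, and then apply Theorem~\ref{t.q}.

Take any sequence $R_j\to\infty$. Set $u_j(x,t)=u(R_jx,R_j^2t)$,
define $w_j$ likewise, and let $N_j$ be the correspondingly rescaled
set of nucleation points. By Lemma~\ref{l.source}, $u_j+w_j\to\psi$
uniformly on $\{t\ge t_0\}$ for every $t_0>0$. The $w_j$ are uniformly
bounded and supercaloric, and
\begin{equation}\label{e.super}
 w_j(x,t)\ge\int_\R K(x-y,h)\,w_j(y,t-h)\,\d y
 \qquad\text{for } 0<h<t\,.
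\end{equation}

After passing to a subsequence, $N_j$ converges to a closed set
$N_\infty\subset\R\times[0,\infty)$ in the sense of Kuratowski. This
means that each point of $N_\infty$ is the limit of a sequence of
points of $N_j$, and that each accumulation point of such a sequence
lies in $N_\infty$. By \eqref{e.N}, $N_\infty$ meets $\{t=0\}$ exactly
at the origin. The set
\[
 A=\{(x,t)\colon (x,\tau)\in N_\infty\text{ for some }\tau\le t\}
\]
is closed. By (N), $w_j$ is eventually caloric near any compact subset
of $\{t>0\}\setminus A$. Passing to a further subsequence, we may
assume that $w_j$ converges locally uniformly off $A$. For all $x$ and
$t>0$, we define
\[
 w_\infty(x,t)=\liminf_{j\to\infty,\ (x',t')\to(x,t)}w_j(x',t')\,,
 \qquad u_\infty=\psi-w_\infty\,.
\]
The function $w_\infty$ is lower semicontinuous and is caloric off
$A$. By Fatou's lemma, it is supercaloric and satisfies
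\eqref{e.super}. By the definition of $N$,
\begin{equation}\label{e.Ninf}
 \{u_\infty>u^*\}\subset N_\infty\cap\{t>0\}
 \subset\{u_\infty\ge u^*\}\,.
\end{equation}

\begin{lemma}\label{l.wbound}
We have $0\le w_\infty\le\min\{\psi,\Delta\}$.
\end{lemma}

\begin{proof}
Only the bound by $\Delta$ needs proof. Given $\eps>0$, choose $T$
such that $\psi_S\le\Psi(\alpha)+\eps$ for $t\ge T$. For such times,
$w>\Delta+\eps$ implies $u<u_\bot$, hence $P=0$. Thus
$(w-\Delta-\eps)_+$ is bounded and subcaloric for $t>T$. It has
compact support at $t=T$, so it tends to zero uniformly as
$t\to\infty$.
\end{proof}

\begin{lemma}[Every nucleus becomes a perfect sink]\label{l.trap}
Let $(y,\tau)\in N_\infty$ and $t>\tau$. Then
$u_\infty(y,t)\le u_\bot$, and for $x\ne y$,
\begin{equation}\label{e.trap}
 w_\infty(x,t)\ge\int_\tau^t2\,|K_x(x-y,t-t')|\,
 \bigl(\psi(y,t')-u_\bot\bigr)\,\d t'\,.
\end{equation}
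\end{lemma}

\begin{proof}
Choose $(y_j,\tau_j)\in N_j$ converging to $(y,\tau)$, set
$\eps_j=|y_j-y|+\delta/R_j$, and fix $\tau<t_1<t<t_2$. By (D),
\[
 \int_{t_1}^{t_2}\min_{|x-y|\le\eps_j}(u_j-u_\bot)_+\,\d t'\to0\,.
\]
The functions $\sup w-w_j$ are non-negative, uniformly bounded, and
subcaloric. The Caccioppoli inequality therefore bounds $\partial_xw_j$
in $L^2((y-1,y+1)\times(t_1,t_2))$. Consequently, the oscillation of
$w_j(\cdot,t')$ over $[y-\eps_j,y+\eps_j]$ is $O(\sqrt{\eps_j})$ in
$L^2(t_1,t_2)$, and
\[
 (\psi-u_\bot-w_j)_+(y,\cdot)\to0\quad\text{in } L^1(t_1,t_2)\,.
\]
For $x\ne y$, comparison on the half-line bounded by $y$ gives
\[
 w_j(x,t)\ge\int_{t_1}^t2\,|K_x(x-y,t-t')|\,w_j(y,t')\,\d t'\,.
\]
The kernel is bounded and continuous for $x$ away from $y$. We may
thus pass to the lower limit and then let $t_1\searrow\tau$ to obtain
\eqref{e.trap}. The right side of \eqref{e.trap} is bounded and
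extends continuously to $x=y$, $t>\tau$, with value
$\psi(y,t)-u_\bot$. Inserting it into \eqref{e.super} for $w_\infty$
and letting $h\to0$, we find $w_\infty(y,t)\ge\psi(y,t)-u_\bot$.
\end{proof}

\begin{lemma}[Structure of scaling limits]\label{l.structure}
There is a closed set $X\subset[0,\infty)$ with $0\in X$ such that
$N_\infty=\{(\pm x,x^2/\alpha^2)\colon x\in X\}$ and the following
hold.
\begin{enumerate}
\item If $x<x'$ are in $X$, then
$\erf\Bigl(\dfrac\alpha2\sqrt{\dfrac{x'-x}{x'+x}}\Bigr)\ge m$.
\item $u_j\to U_X$ locally uniformly in $\{t>0\}\setminus A_X$.
\item $z_X(x,x^2/\alpha^2)\le m$ for all $x>0$, with equality if
$x\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that $u_\infty\le u^*$. By \eqref{e.Ninf} and
Lemma~\ref{l.trap}, each vertical line contains at most one point of
the Borel set $\{u_\infty>u^*\}$, which is thus a null set. For fixed
$(x,t)$ and almost every $h\in(0,t)$, \eqref{e.super} then gives
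\[
 u_\infty(x,t)\le\psi(x,t)-\int_\R K(x-y,h)\,
 \bigl(\psi(y,t-h)-u^*\bigr)\,\d y\,.
\]
The right side tends to $u^*$ as $h\to0$.

Now let $(x_0,t_0)\in N_\infty$ with $t_0>0$. At this point,
$u_\infty$ attains its maximum $u^*$. Off the front, $u_\infty$ is
subcaloric, so the strong maximum principle applies \cite{Wat}. If
$|x_0|>\alpha\sqrt{t_0}$, it yields $u_\infty(x_0,t)=u^*$ for all
$t<t_0$, which contradicts $u_\infty\le\psi$ for small $t$. If
$|x_0|<\alpha\sqrt{t_0}$, it yields $u_\infty(0,t)=u^*$ for $t<t_0$,
which contradicts Lemma~\ref{l.trap} at the origin. Hence $N_\infty$
lies on the front. This defines $X$, and $A=A_X$.

To prove (i), let $(x,t)$ and $(x',t')$ be the two tips. As
$\psi=\Psi(\alpha)$ behind the front, \eqref{e.trap} reads
\[
 \Delta\,(1-m)=w_\infty(x',t')
 \ge\Delta\,\erfc\frac{x'-x}{2\sqrt{t'-t}}\,,
\]
which is the claim. In particular, $X$ can only accumulate at zero.

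By Lemmas~\ref{l.wbound} and~\ref{l.trap}, $w_\infty=\Delta$ at every
point of $A_X$ which is not a tip. Being lower semicontinuous and
bounded by $\Delta$, it is continuous at these points. It also tends
to zero at $(x,0)$ for $x\ne0$, since $w_\infty\le\psi$. There are
only countably many tips, so a backward path started off $A_X$ almost
surely misses all of them. Optional stopping gives
$w_\infty=\Delta\,(1-z_X)$ off $A_X$, which is (ii).

For $x\notin X$, (iii) follows from (ii) and $u_\infty\le u^*$. For
$0<x\in X$ and $t=x^2/\alpha^2$, the Dirichlet representation to the
right of the preceding element of $X$ shows that $z_X$ is
left-continuous along the front. Thus $z_X(x,t)\le m$. On the other
hand, by \eqref{e.super} and (ii),
\[
 m=1-\frac{w_\infty(x,t)}\Delta
 \le\int_\R K(x-y,h)\,z_X(y,t-h)\,\d y\,.
\]
The right side is the probability that the backward path avoids $A_X$
for $r\in(h,t)$. It decreases to $z_X(x,t)$ as $h\searrow0$.
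\end{proof}

To return to the original solution, let
$\Tc=\{\log t\colon (x,t)\in N\}$. By \eqref{e.N} and
Lemma~\ref{l.structure}, the sets $\Tc-\log R_j^2$ converge to
$\{2\log(x/\alpha)\colon 0<x\in X\}$. If the $R_j^2$ are nucleation
times, then $\alpha\in X$ and the corresponding rescaled nucleation
points in $\{x\ge0\}$ converge to $(\alpha,1)$. As the sequence was
arbitrary,
\begin{equation}\label{e.timelaw}
 |x|/\sqrt t\to\alpha\qquad\text{as } t\to\infty
 \text{ with } (x,t)\in N\,.
\end{equation}

\begin{definition}
An admissible solution \emph{forms thin bands} if there are disjoint
intervals $B_n=[x_n,x_n']$, $n\ge1$, in increasing order, and times
$t_n\to\infty$ with the following properties. For large $x$, $P$
vanishes outside of $\bigcup_nB_n\times[t_n,\infty)$; the time $t_n$
is the infimum of the nucleation times in $B_n$; and
$x_n'/x_n\to1$.
\end{definition}

Suppose that a tail of $\Tc$ consists of infinitely many clusters
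whose diameters tend to zero and whose mutual distances are bounded
below. Let $B_n$ be the smallest closed interval containing the
$\delta$-neighborhood of all positions $x\ge0$ of nucleation points in
the $n$th cluster. After discarding finitely many clusters, (N),
\eqref{e.N}, and \eqref{e.timelaw} show that the solution forms thin
bands and that $x_n/\sqrt{t_n}\to\alpha$.

\begin{theorem}[No spacing law outside of the supercritical regime]
\label{t.transitional}
Let $(u,P)$ be an admissible solution. If $m>m_*$, precipitation is
confined to a bounded interval. If $m=m_*$, either the same is true,
or the solution forms thin bands with $x_{n+1}/x_n\to\infty$.
\end{theorem}

\begin{proof}
If $\Tc$ is bounded above, precipitation is confined by (N) and
\eqref{e.N}. Otherwise, take any $\log R_j^2\in\Tc$ tending to
infinity. Then $0$ and $\alpha$ belong to every limit set $X$. For
$m>m_*$, this contradicts Lemma~\ref{l.structure}(i). For $m=m_*$, the
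same statement forces $X=\{0,\alpha\}$. Thus $\Tc-\tau\to\{0\}$ as
$\tau\to\infty$ in $\Tc$. So a tail of $\Tc$ consists of clusters
whose diameters tend to zero and whose distances tend to infinity.
\end{proof}

We can now state and prove the main result.

\begin{theorem}[The Liesegang laws]\label{t.main}
Let $k\in(0,\infty]$ and $0<m<m_*$, and let $q=q(\alpha,m)$ be the
root of \eqref{e.q}. Then every admissible solution, in particular the
solution of the cell model for any $\lambda>0$ and $\delta>0$, forms
thin bands. As $n\to\infty$, the following hold.
\begin{enumerate}
\item Time law: $x_n/\sqrt{t_n}\to\alpha$.
\item Spacing law: $x_{n+1}/x_n\to q$.
\item Discrete self-similarity:
$u(\sqrt{t_n}\,x,t_nt)\to U_{X_q}(x,t)$ locally uniformly in
$\{t>0\}\setminus A_{X_q}$.
\item Mass law: for every $\theta>1$ there is
$c=c(\alpha,m,\theta)\in(0,\infty)$ such that
\[
 \frac1{x_n}\int_{B_n}d(x,\theta t_n)\,\d x\to c\,\Delta\,.
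\]
\end{enumerate}
\end{theorem}

\begin{proof}
Let $X$ belong to any scaling limit. If $0$ were isolated in $X$, we
would have $z_X(\alpha\sqrt t,t)=m_*$ for small $t$. If $X$ had a
largest element $\bar x$, then, as $t\to\infty$,
\[
 z_X(\alpha\sqrt t,t)\ge\erf\frac{\alpha\sqrt t-\bar x}{2\sqrt t}
 \to m_*\,.
\]
Both contradict Lemma~\ref{l.structure}(iii). By parts (i) and (iii)
of that lemma, $X\setminus\{0\}$ is therefore an Ostwald sequence at
level $m$. By Theorem~\ref{t.q}, $X$ is a dilate of $X_q$.

It follows that $\Tc$ is unbounded above and that, with
$\ell=2\log q$,
\[
 \Tc-\tau\to\ell\,\Z\qquad\text{as }\tau\to\infty\text{ in }\Tc\,.
\]
In particular, the Hausdorff distance between
$(\Tc-\tau)\cap[-\frac32\ell,\frac32\ell]$ and $\{-\ell,0,\ell\}$
tends to zero. Being closer than $\ell/2$ is thus an equivalence
relation on a tail of $\Tc$. The diameters of its classes tend to
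zero, and the distance between consecutive classes tends to $\ell$. So
the solution forms thin bands, (i) holds, and $t_{n+1}/t_n\to q^2$.
This gives (ii).

For $R_n=\sqrt{t_n}$, every limit set $X$ contains $\alpha$, hence
equals $X_q$. Now (iii) follows from Lemma~\ref{l.structure}(ii).

Finally, set
$P_n(x,t)=t_nP(\sqrt{t_n}\,x,t_nt)=(\partial_t-\partial_x^2)w_n$. By
(iii) and bounded convergence, $P_n\to\Delta\cdot\rho$ in the sense of
distributions on $\{t>0\}$, where
$\rho=(\partial_x^2-\partial_t)z_{X_q}$. As $P_n\ge0$, the convergence
holds in the sense of measures. The measure $\rho$ is supported in
$A_{X_q}$ and has no atoms, since $z_{X_q}$ is bounded. For large $n$,
\[
 \frac1{\sqrt{t_n}}\int_{B_n}d(x,\theta t_n)\,\d x
 =\int_{1/2}^\theta\int_{\alpha/\sqrt q}^{\alpha\sqrt q}
 P_n\,\d x\,\d t\,,
\]
which therefore converges to
$\Delta\cdot\rho(\{\alpha\}\times[1,\theta])$. This limit is positive.
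Otherwise, $z_{X_q}$ would be caloric across the segment
$\{\alpha\}\times(1,\theta)$, on which it vanishes while being
positive on either side, contrary to the strong maximum principle.
Together with (i), this proves (iv).
\end{proof}

\begin{remark}
By (iii), the concentration at the front sweeps the interval
$(u_\bot,u^*)$ once in every period $2\log q$ of logarithmic time. For
no $\delta>0$ does the supercritical cell model approach the
stationary profile which is identified in \cite{DHO} for pointwise
relays.
\end{remark}

\appendix

\section{The first-stage reaction}
\label{a.source}

We prove Lemma~\ref{l.source} for $k<\infty$. Convergence of $(a,b)$
to a self-similar pair is known from \cite{HHP,CH}. We include a short
argument for our data, along with the bounds needed to pass to uniform
convergence of $\psi_S$.

The competitive system \eqref{e.ab} has a unique bounded solution. By
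comparison,
\[
 0\le a\le a_0\erfc\frac{x}{2\sqrt{\nu_at}}\,,\qquad
 0\le b\le b_0\,,\qquad a_t\ge0\ge b_t\,.
\]
Thus $\nu_aa_{xx}=a_t+S\ge S\ge0$. So $a$ is convex and non-increasing
in $x>0$, and the maximum principle for $b_x$ shows that $b$ is
non-decreasing. By convexity,
\begin{equation}\label{e.tail}
 \int_x^\infty S\,\d y\le-\nu_a\,a_x(x,t)\le\frac{\nu_aa_0}x\,.
\end{equation}
Testing the equation for $b$ on $(0,t)$ with a smooth cut-off at scale
$\sqrt t$, and using \eqref{e.tail} for $x\ge\sqrt t$, we find
$\int_0^t\int_0^\infty S\le C\sqrt t$. The influx $-\nu_aa_x(0,t)$ is
non-increasing because $a_t\ge0$. Its integral over $(0,t)$ is
$\int_0^\infty a+\int_0^t\int_0^\infty S\le C\sqrt t$. Hence
\begin{equation}\label{e.mass}
 \int_0^\infty S\,\d y\le-\nu_a\,a_x(0,t)\le\frac C{\sqrt t}\,.
\end{equation}
It follows that $\psi_S\le C\int_0^t(\tau(t-\tau))^{-1/2}\,\d\tau$ is
bounded and that $\int_\R\psi_S\,\d x\le C\sqrt t$. Splitting the
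convolution at $|y|=|x|/2$ and using \eqref{e.tail}, \eqref{e.mass},
and $K(x,t)\le C/|x|$, we obtain $\psi_S\le C\sqrt t/|x|$. Continuity
is clear, since $S$ is bounded.

The rescaled functions $a(Rx,R^2t)$ and $b(Rx,R^2t)$ are bounded and
monotone in each variable. Any sequence $R\to\infty$ thus has a
subsequence along which they converge almost everywhere to a pair
$(\bar a,\bar b)$. By \eqref{e.mass}, $\bar a\bar b=0$ and
$a_0-\bar a\le Cx/\sqrt t$. With $v=\bar a-\bar b$ and
$F(v)=\nu_a\max\{v,0\}+\nu_b\min\{v,0\}$, we get
\begin{equation}\label{e.stefan}
 v+b_0=\partial_x^2\int_0^tF(v)\,\d\tau\quad\text{for } x>0\,,\qquad
 F(v)\big|_{x=0+}=\nu_aa_0\,.
\end{equation}
This problem has at most one bounded solution. Indeed, given two, let
$Y=\int_0^t(F(v_1)-F(v_2))\,\d\tau$. Then $Y_t$ and $Y_{xx}=v_1-v_2$
are bounded, $Y$ vanishes at $x=0$ and at $t=0$, and
$\nu\,Y_tY_{xx}\ge Y_t^2$ with $\nu=\max\{\nu_a,\nu_b\}$. Therefore,
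\[
 \frac12\frac{\d}{\d t}\int_0^\infty\e^{-x}\,Y_x^2\,\d x
 =\int_0^\infty\e^{-x}\,Y_t\,(Y_x-Y_{xx})\,\d x
 \le\frac\nu4\int_0^\infty\e^{-x}\,Y_x^2\,\d x\,,
\]
and $Y=0$. By \eqref{e.alpha}, the pair
\[
 a_0\Bigl(1-\frac{\erf(\eta/(2\sqrt{\nu_a}))}
                 {\erf(\alpha/(2\sqrt{\nu_a}))}\Bigr)_+\,,\qquad
 b_0\Bigl(1-\frac{\erfc(\eta/(2\sqrt{\nu_b}))}
                 {\erfc(\alpha/(2\sqrt{\nu_b}))}\Bigr)_+
\]
solves \eqref{e.ab} with $S_\infty$ in place of $k\,ab$. For
$\nu_b=0$, the second function is to be read as
$b_0\mathbf 1_{\{\eta>\alpha\}}$. The difference of the two functions
solves \eqref{e.stefan}, so this pair is $(\bar a,\bar b)$.

The equation for $b$ holds on the whole line after even reflection.
Hence $S_R=R^2S(Rx,R^2t)$ converges to
$\nu_b\bar b_{xx}-\bar b_t=S_\infty$ in the sense of distributions on
$\R\times(0,\infty)$ and, being non-negative, in the sense of measures.
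All $S_R$, as well as $S_\infty$, satisfy the outer inequalities in
\eqref{e.tail} and \eqref{e.mass}. In
\[
 \psi_S(R\eta,R^2)=\int_0^1\!\!\int_\R
 K(\eta-y,1-\tau)\,S_R(y,\tau)\,\d y\,\d\tau\,,
\]
the region outside of $[-1/\eps,1/\eps]\times[\eps,1-\eps]$ thus
contributes $O(\sqrt\eps)$, uniformly in $R$ and $\eta$. After
multiplication by a continuous cut-off with compact support in
$\R\times(0,1)$, the kernels indexed by $\eta\in\R$ form a precompact
family in the supremum norm. So the convergence
$\psi_S(R\eta,R^2)\to\Psi(|\eta|)$ is uniform in $\eta$. \qed

\begin{thebibliography}{99}

\bibitem{ADMRZ} T.~Antal, M.~Droz, J.~Magnin, Z.~R\'acz, and
M.~Zrinyi, \emph{Derivation of the Matalon--Packter law for Liesegang
patterns}, J. Chem. Phys., 109 (1998), pp.~9479--9486.

\bibitem{BP} G.~Barles and B.~Perthame, \emph{Discontinuous solutions
of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math.
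Anal. Num\'er., 21 (1987), pp.~557--579.

\bibitem{CH} E.~C.~M. Crooks and D.~Hilhorst, \emph{Self-similar
fast-reaction limits for reaction-diffusion systems on unbounded
domains}, J. Differential Equations, 261 (2016), pp.~2210--2250.

\bibitem{DHO} Z.~Darbenas, R.~van der Hout, and M.~Oliver,
\emph{Long-time asymptotics of solutions to the Keller--Rubinow model
for Liesegang rings in the fast reaction limit}, Ann. Inst. H.
Poincar\'e C Anal. Non Lin\'eaire, 39 (2022); arXiv:1911.09111.

\bibitem{DO} Z.~Darbenas and M.~Oliver, \emph{Breakdown of Liesegang
precipitation bands in a simplified fast reaction limit of the
Keller--Rubinow model}, Nonlinear Differ. Equ. Appl., 28 (2021),
Paper~4.

\bibitem{DFMO1} J.~M. Duley, A.~C. Fowler, I.~R. Moyles, and
S.~B.~G. O'Brien, \emph{On the Keller--Rubinow model for Liesegang
ring formation}, Proc. R. Soc. A, 473 (2017), 20170128.

\bibitem{DFMO2} J.~M. Duley, A.~C. Fowler, I.~R. Moyles, and
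S.~B.~G. O'Brien, \emph{Regularization of the Ostwald supersaturation
model for Liesegang bands}, Proc. R. Soc. A, 475 (2019), 20190344.

\bibitem{GT} P.~Gurevich and S.~Tikhomirov, \emph{Spatially discrete
reaction-diffusion equations with discontinuous hysteresis}, Ann.
Inst. H. Poincar\'e C Anal. Non Lin\'eaire, 35 (2018),
pp.~1041--1077.

\bibitem{Hen} H.~K. Henisch, \emph{Crystals in Gels and Liesegang
Rings}, Cambridge University Press, 1988.

\bibitem{HHMO} D.~Hilhorst, R.~van der Hout, M.~Mimura, and
I.~Ohnishi, \emph{A mathematical study of the one-dimensional Keller
and Rubinow model for Liesegang bands}, J. Stat. Phys., 135 (2009),
pp.~107--132.

\bibitem{HHP} D.~Hilhorst, R.~van der Hout, and L.~A. Peletier,
\emph{The fast reaction limit for a reaction-diffusion system}, J.
Math. Anal. Appl., 199 (1996), pp.~349--373.

\bibitem{Jab} K.~Jablczynski, Bull. Soc. Chim. France, 33 (1923),
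p.~1592.

\bibitem{KR} J.~B. Keller and S.~I. Rubinow, \emph{Recurrent
precipitation and Liesegang rings}, J. Chem. Phys., 74 (1981),
pp.~5000--5007.

\bibitem{MP} R.~Matalon and A.~Packter, J. Colloid Sci., 10 (1955),
p.~46.

\bibitem{OM} I.~Ohnishi and M.~Mimura, \emph{A mathematical aspect for
Liesegang phenomena}, in Proceedings of Equadiff 11, Comenius
University Press, Bratislava, 2007, pp.~343--352.

\bibitem{Pra} S.~Prager, \emph{Periodic precipitation}, J. Chem.
Phys., 25 (1956), pp.~279--283.

\bibitem{Wag} C.~Wagner, \emph{Mathematical analysis of the formation
of periodic precipitations}, J. Colloid Sci., 5 (1950), pp.~85--97.

\bibitem{Wat} N.~A. Watson, \emph{Introduction to Heat Potential
Theory}, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
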